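\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Er}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On balanced homodyne measurement\\ -- sharp thresholds for wave function collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how finely a balanced homodyne measurement can collapse its signal. With a coherent local oscillator $|\alpha\rangle$, the ideal collapse takes place if and only if the quadrature window is much wider than $|\alpha|^{-1/2}$. We find the exact leading error above this threshold and the limit state at the threshold. Among all oscillator states with at most $\bar n$ photons on average, the least mean square error at resolution $\epsilon$ has the order $\min\{1,\epsilon^{-1}\bar n^{-1/3}\}$, and a squeezed state attains this order. Collapse thus requires $\bar n\gg\epsilon^{-4}$ with a laser beam and $\bar n\gg\epsilon^{-3}$ with the best oscillator.
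\end{abstract}

\noindent\textbf{Keywords:} homodyne detection, projective measurement, squeezed local oscillator, Fresnel diffraction, quantum teleportation

\tableofcontents

\section{Introduction}\label{intro}

Balanced homodyne detection is the usual way to read out a quadrature of light, and it is the measuring step of continuous variable teleportation \cite{Fu98}. A half-beamsplitter superposes the signal with a local oscillator, and one records the difference between the photon numbers at the two outputs.

This article takes up the question of Br\"uning and Nagamachi \cite{BN24}: which state does this measurement leave behind? We first recall their setting. Let $c_1$ and $c_2$ be the annihilation operators of the signal and of the oscillator. Referred to the input of the beamsplitter, the measured observable and the intended observable are
\[
\Xi=c_2^*c_1+c_1^*c_2=\sum_{l\in\Z}l\,\Pi^l
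\qquad\text{and}\qquad \xi=c_1+c_1^* .
\]
Any other quadrature is reduced to $\xi$ by a common phase shift of both modes. We write $P^I$ for the spectral projections of $\xi$, and $\Pi^B=\sum_{l\in B\cap\Z}\Pi^l$. The signal may be entangled with unmeasured systems, described by a separable Hilbert space $\K$. Its wave function in the $\xi$-representation is then a unit vector $\phi\in L^2(\R;\K)$, and $p(x)=\|\phi(x)\|_\K^2$ is the probability density of $\xi$.

\begin{defn}[Projective measurement in a window]\label{def:window}
Let $\eta$ be the state of the oscillator, $\psi=\phi\otimes\eta$, and let $g>0$ be the gain, so that the count $l$ is read as the value $l/g$ of $\xi$. If the apparatus records only that $l/g$ lies in an interval $I$, it leaves the unnormalized state $\Pi^{gI}\psi$. The ideal measurement leaves $P^I\psi$. The \emph{mean square error at resolution $\epsilon$} is
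\begin{equation}\label{eq:E}
\Er(\eta,g,\epsilon)=\frac1\epsilon\int_\R\big\|\Pi^{g(a,a+\epsilon]}\psi-P^{(a,a+\epsilon]}\psi\big\|^2\,da .
\end{equation}
\end{defn}

Thus $\Er$ is the squared error summed over a grid of windows of width $\epsilon$, and averaged over the position of the grid. For a coherent state $\eta=|\alpha\rangle$ we take $\alpha=g$.

The outcome statistics for $\eta=|\alpha\rangle$ are well understood. Braunstein \cite{Br90} computed them and observed that an oscillator with many more photons than the signal need not be strong enough. Tyc and Sanders \cite{TS04} derived the limit observable with correction terms, and Kiukas and Lahti \cite{KL08} proved weak convergence. The statistics for nonclassical oscillators were studied in \cite{KS96,CL22}.

For the state after the measurement, Br\"uning and Nagamachi proved that the kernel of $|\alpha|\langle\alpha|\Pi^l|\alpha\rangle$ converges to that of the ideal eigenprojection \cite[Theorem 4.17]{BN24}. They deduced
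\begin{equation}\label{eq:BN}
\|\Pi^{gI}\psi-P^I\psi\|\to0\qquad(g=|\alpha|\to\infty)
\end{equation}
for each fixed interval $I$, without a rate \cite[Corollary 4.2]{BN24}. They also asserted that the collapse persists when the window contains a single count \cite[(1.8) and Remark 4.4]{BN24}.

The closest quantitative work known to us is that of Knill, Shojaee, van Meter, Kyle and Glancy \cite{Kn26}. For a coherent oscillator they compare the unitary groups, and suitably regular functions, of $\Xi/g$ and $\xi$. From this they obtain fidelity bounds for the outcomes and the unmeasured systems. We too compare these groups. Their results bound the error from above, whereas we obtain exact asymptotics for sharp windows and lower bounds for every oscillator state. That photon number conservation forbids an \emph{exact} quadrature measurement was shown by Kuramochi and Tajima \cite{KT23}; see \cite{HT26} for quantitative theorems of this type.

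In Section \ref{planar} we represent $\Xi$ as the angular momentum in a plane, one of whose coordinates is $\xi$.

In Section \ref{single} we treat a single count $l\approx gx_0$. Afterwards $\xi$ is not concentrated at $x_0$. Its law tends to that of
\[
\sqrt{x_0^2+Y^2}\,\cos\Theta .
\]
Here and below $Y$ is a standard normal variable and $\Theta$ is an independent uniform angle. So the single-count assertion of \cite{BN24} fails as a statement about the collapsed state.

In Section \ref{fresnel} we show that $\Pi^{gI}\psi$ is a Fresnel diffraction pattern of the window $I$, up to an error $O(g^{-1/3})$. This sharpens (\ref{eq:BN}) to
\begin{equation}\label{eq:rate}
\big\|\Pi^{g(a,b]}\psi-P^{(a,b]}\psi\big\|^2
=\frac{2^{1/4}\,\Gamma(3/4)}{\pi}\,\frac{p(a)+p(b)+o(1)}{\sqrt{|\alpha|}}
\end{equation}
(Theorem \ref{thm:rate}). For shrinking windows of width $\epsilon$, the collapse occurs exactly when $\epsilon\sqrt{|\alpha|}\to\infty$ (Theorem \ref{thm:threshold}).

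In Section \ref{optimal} we admit every oscillator state with mean photon number at most $\bar n$. The main result, Theorem \ref{thm:main}, is
\begin{equation}\label{eq:main}
\inf_{\eta,g}\Er(\eta,g,\epsilon)\asymp\min\Big\{1,\frac1{\epsilon\,\bar n^{1/3}}\Big\}.
\end{equation}
When $\bar n\epsilon^3\to0$, no other grouping of the counts helps, even if the final state of the oscillator is ignored (Theorem \ref{thm:converse}).

In Section \ref{conclusion} we return to teleportation.

\section{Planar representation of CCR}\label{planar}

\begin{defn}
On $L^2(\R^2;\K)$, with coordinates $(x,y)=(\rho\cos\vartheta,\rho\sin\vartheta)$, put
\[
c_1=\frac x2+\partial_x,\qquad c_2=-i\Big(\frac y2+\partial_y\Big).
\]
This is the Schr\"odinger representation of the canonical commutation relations in which $\xi=x$ and the phase quadrature $i(c_2-c_2^*)=y$ of the oscillator are diagonal. For $\sigma>0$ let
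\[
\chi_\sigma(y)=(2\pi\sigma^2)^{-1/4}e^{-y^2/4\sigma^2},\qquad \chi=\chi_1,\qquad \eta_{g,\sigma}(y)=e^{igy}\chi_\sigma(y).
\]
\end{defn}

The function $\chi$ is the vacuum, and $\eta_{g,1}$ is the coherent state $|\alpha\rangle$ with $\alpha=g$. For $\sigma<1$ the state $\eta_{g,\sigma}$ is phase squeezed. Since $c_2^*c_2=y^2/4-\partial_y^2-1/2$, its mean photon number is
\begin{equation}\label{eq:photon}
g^2+(\sigma-\sigma^{-1})^2/4 .
\end{equation}

Unless stated otherwise, we assume that $\phi$ lies in the domain of $c_1^*c_1$. Then $x^2\phi$, $x\phi'$, $\phi''$, $x\phi$ and $\phi'$ are square integrable, and $\phi$ is bounded and continuous. The letters $c,C$ denote positive constants which depend only on $\phi$. The Fourier transform is normalized by $f(x)=\int\hat f(k)e^{ikx}dk$.

The next proposition is a form of the familiar description of a beamsplitter by angular momentum operators \cite{YMK86}.

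\begin{prop}\label{prop:rot}
We have $\Xi=-i(x\partial_y-y\partial_x)=-i\partial_\vartheta$. The group $U_t=e^{it\Xi}$ acts by
\[
(U_t\Phi)(x,y)=\Phi(x\cos t-y\sin t,\ x\sin t+y\cos t).
\]
The operator $\Pi^l=\frac1{2\pi}\int_{-\pi}^\pi e^{-ilt}U_t\,dt$ projects onto the functions $e^{il\vartheta}v(\rho)$, and it commutes with functions of $\rho$. Moreover
\begin{equation}\label{eq:shift}
U_t(e^{igy}\Phi)=e^{ig(x\sin t+y\cos t)}\,U_t\Phi .
\end{equation}
\end{prop}

\begin{proof}
Insert $c_1^*=x/2-\partial_x$ and $c_2^*=i(y/2-\partial_y)$ into $\Xi$. The terms $xy$ and $\partial_x\partial_y$ cancel. This gives the first formula on the span of the Hermite functions, which is a core for both sides. The other statements follow because $-i\partial_\vartheta$ generates the rotations.
\end{proof}

A function with few angular momenta cannot be concentrated on short arcs. We use this in the following form, which is the argument of Donoho and Stark \cite{DS89} applied on each circle.

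\begin{prop}\label{prop:arc}
Let $B\subset\Z$ be finite, let $I$ be an interval of length $\epsilon$, and let $\Psi=\Pi^B\Psi$. Then
\[
\|P^I\Psi\|^2\le\big\langle\Psi,\min\{1,|B|\mu_I(\rho)\}\Psi\big\rangle,
\]
where
\[
\mu_I(\rho)=\frac1\pi\int_{I\cap(-\rho,\rho)}\frac{dx}{\sqrt{\rho^2-x^2}}\le\sqrt{\frac\epsilon\rho}.
\]
\end{prop}

\begin{proof}
On almost every circle, $\Psi$ is a trigonometric polynomial with at most $|B|$ terms. By the Cauchy--Schwarz inequality, the maximum of $\|\Psi\|_\K^2$ on the circle is at most $|B|$ times its mean. The fraction of the circle on which $x\in I$ is $\mu_I(\rho)$. Integration over $\rho$ gives the first inequality.

For the second, use $\rho^2-x^2\ge\rho(\rho-|x|)$. The integral of $(\rho-|x|)^{-1/2}$ over a subset of $(-\rho,\rho)$ of measure at most $\epsilon$ does not exceed $2\sqrt{2\epsilon}$, and $2\sqrt2<\pi$.
\end{proof}

\section{Balanced homodyne measurement of a single count}\label{single}

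In this section $\psi=\phi\otimes|\alpha\rangle$ with $\alpha=g$.

\begin{prop}\label{prop:local}
Let $F\in C^2(\R^2)$ be rotation invariant and bounded, with bounded first and second derivatives. Then, as $g\to\infty$,
\[
\sup_{l\in\Z}\Big|\,g\,\langle\psi,F\,\Pi^l\psi\rangle-p(l/g)\int F(l/g,y)\chi(y)^2dy\,\Big|\to0 .
\]
\end{prop}

\begin{proof}
Put $\Phi=\phi\otimes\chi$ and $G_t(x,y)=F(x,y)\langle\Phi(x,y),(U_t\Phi)(x,y)\rangle_\K$. By (\ref{eq:shift}),
\[
\langle\psi,FU_t\psi\rangle=\iint e^{i(\zeta_1x+\zeta_2y)}G_t\,dx\,dy,\qquad \zeta=g(\sin t,\ \cos t-1).
\]
The function $\Phi$ belongs to the Sobolev space $H^2(\R^2;\K)$, on which rotations act isometrically. Hence $\|G_t\|_1+\|\Delta G_t\|_1$ is bounded in $t$. For $|t|\le\pi$ we have $|\zeta|\ge2g|t|/\pi$. Integration by parts therefore bounds $|\langle\psi,FU_{k/g}\psi\rangle|$ by a fixed multiple of $(1+k^2)^{-1}$ for $|k|\le\pi g$.

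For fixed $k$ and $t=k/g$ we have $\zeta\to(k,0)$ and $G_t\to G_0$ in $L^1$. By dominated convergence, $\one_{\{|k|\le\pi g\}}\langle\psi,FU_{k/g}\psi\rangle$ converges in $L^1(dk)$ to $\int e^{ikx}q(x)dx$, where $q(x)=p(x)\int F(x,y)\chi(y)^2dy$ is continuous. Now apply Fourier inversion to
\[
g\,\langle\psi,F\,\Pi^l\psi\rangle=\frac1{2\pi}\int_{-\pi g}^{\pi g}e^{-ikl/g}\langle\psi,FU_{k/g}\psi\rangle\,dk .\qedhere
\]
\end{proof}

\begin{rem}
The proposition does not require $\|\phi\|=1$. Taking $F=1$ and polarizing gives
\[
g\,\langle\phi_1\otimes\alpha,\Pi^l(\phi_2\otimes\alpha)\rangle-\langle\phi_1(l/g),\phi_2(l/g)\rangle_\K\to0 .
\]
For coherent states $\phi_1,\phi_2$ this is the kernel convergence of \cite[Theorem 4.17]{BN24}. It tests $\Pi^l\psi$ only against vectors in which the oscillator is still in the state $|\alpha\rangle$.
\end{rem}

Let $\Omega_l$ be the normalization of $\Pi^l(|0\rangle\otimes|\alpha\rangle)$. In the output modes $(c_2\pm c_1)/\sqrt2$, the vector $|0\rangle\otimes|\alpha\rangle$ is a product of two coherent states, so $\Omega_l$ is a pair coherent state \cite{Ag86}. Part (i) below is a norm version of the known factorization of the counting amplitudes for a strong oscillator \cite{TS04,CL22}. Part (ii) shows what happens to the signal.

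\begin{thm}\label{thm:single}
Let $g\to\infty$ and $l/g\to x_0$.
\begin{enumerate}
\item[(i)] $\|\sqrt g\,\Pi^l\psi-\Omega_l\otimes\phi(x_0)\|\to0$.
\item[(ii)] If $p(x_0)>0$, the law of $\xi$ in the state $\Pi^l\psi/\|\Pi^l\psi\|$ converges weakly to the law of $\sqrt{x_0^2+Y^2}\cos\Theta$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The wave function $\phi_1(x)=\phi(x)-\chi(x)\phi(x_0)/\chi(x_0)$ vanishes at $x_0$. Proposition \ref{prop:local} with $F=1$ gives
\[
g\|\Pi^l(\phi_1\otimes\alpha)\|^2\to0,\qquad g\|\Pi^l(\chi\otimes\alpha)\|^2\to\chi(x_0)^2 ,
\]
and (i) follows by linearity.

(ii) Since $\Pi^l\psi=e^{il\vartheta}v(\rho)$, the angle $\vartheta$ is uniform and independent of $\rho$ in this state. Apply Proposition \ref{prop:local} with $F=1$ and with $F=f(\rho^2)$, $f\in C_c^\infty(\R)$. It shows that the law of $\rho^2$ tends to that of $x_0^2+Y^2$. Finally $\xi=\rho\cos\vartheta$.
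\end{proof}

\section{Proof of the sharp rate of convergence of $\Pi^{gI}\psi$}\label{fresnel}

In this section we take
\[
g\ge1,\qquad g^{-1/3}\le\sigma\le1,\qquad\psi=\phi\otimes\eta_{g,\sigma},\qquad h=g^{-2/3}.
\]
Let $S_\tau=e^{i\tau\partial_x^2/2}$ be the Fresnel propagator, the unitary operator on $L^2(\R)$ which multiplies $\hat f(k)$ by $e^{-i\tau k^2/2}$. For $f\in L^2(\R)$ define
\[
(Tf)(x,y)=(S_{y/g}f)(x)\,\psi(x,y).
\]
Integrating first over $x$, we get
\begin{equation}\label{eq:T}
\|Tf\|^2\le\|p\|_\infty\|f\|_2^2 .
\end{equation}
Our aim is to compare $\Pi^{gI}\psi$ with $T\one_I$. We start with the unitary group.

\begin{lem}\label{lem:group}
Define $Q_k$ by $U_{k/g}\psi=e^{ikx-ik^2y/2g}(\psi+e^{igy}Q_k)$. Then
\[
\|Q_k\|+\|\partial_xQ_k\|\le C(\tau+\tau^3),\qquad\tau=h|k| .
\]
\end{lem}

\begin{proof}
Put $t=k/g$ and $\Phi=\phi\otimes\chi_\sigma$. By (\ref{eq:shift}), $Q_k=(W-1)\Phi$, where
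\[
W=e^{i(\zeta_1x+\zeta_2y)}U_t,\qquad\zeta_1=g(\sin t-t),\qquad\zeta_2=g(\cos t-1+t^2/2).
\]
Taylor's theorem gives $|\zeta_1|,|\zeta_2|\le g|t|^3/6=\tau^3/6$. Also $|t|=g^{-1/3}\tau\le\sigma\tau$.

For $u=\phi$ and $u=\phi'$ we have
\[
\|\Xi(u\otimes\chi_\sigma)\|\le\frac{\|xu\|}{2\sigma}+\sigma\|u'\|\le\frac C\sigma .
\]
Consequently
\begin{align*}
\|(W-1)(u\otimes\chi_\sigma)\|&\le|t|\,\|\Xi(u\otimes\chi_\sigma)\|+\|(\zeta_1x+\zeta_2y)(u\otimes\chi_\sigma)\|\\
&\le C(\tau+\tau^3).
\end{align*}
The case $u=\phi$ is the bound for $Q_k$. By the chain rule,
\[
\partial_xQ_k=(W-1)\partial_x\Phi+i\zeta_1W\Phi+W\big[(\cos t-1)\partial_x\Phi+\sin t\,\partial_y\Phi\big].
\]
The first term is the case $u=\phi'$. The second has norm at most $\tau^3/6$. The third has norm at most $|t|(\|\phi'\|+1/2\sigma)\le C\tau$.
\end{proof}

\begin{lem}\label{lem:smooth}
If $\hat f$ is bounded and $|\hat f(k)|\le e^{-h^2k^2/4}/|k|$, then
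\[
\|f(\Xi/g)\psi-Tf\|^2\le Ch .
\]
\end{lem}

\begin{proof}
Regard $\tilde Q_k=e^{-ik^2y/2g}Q_k$ as an element of $H^1=H^1(\R_x;\mathcal Y)$, where $\mathcal Y=L^2(\R_y;\K)$. Then
\[
f(\Xi/g)\psi-Tf=e^{igy}\int\hat f(k)\,e^{ikx}\,\tilde Q_k(x)\,dk .
\]
For $z\in\R$ put $G_z=\int\hat f(k)e^{ikz}\tilde Q_k\,dk\in H^1$. The integral above equals $G_x(x)$, and the Sobolev inequality gives $\|G_x(x)\|_{\mathcal Y}\le\|G_x\|_{H^1}$. By Plancherel's theorem for $H^1$-valued functions and Lemma \ref{lem:group},
\begin{align*}
\|f(\Xi/g)\psi-Tf\|^2&\le\int\|G_z\|_{H^1}^2dz=2\pi\int|\hat f(k)|^2\|\tilde Q_k\|_{H^1}^2dk\\
&\le C\int e^{-h^2k^2/2}\,\frac{(h|k|+h^3|k|^3)^2}{k^2}\,dk\le Ch .\qedhere
\end{align*}
\end{proof}

\begin{prop}[Fresnel law]\label{prop:fresnel}
For every bounded interval $I=(a,b]$,
\[
\|\Pi^{gI}\psi-T\one_I\|\le Cg^{-1/3}.
\]
The constant is independent of $I$, $g$ and $\sigma$.
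\end{prop}

\begin{proof}
Let $f$ be the convolution of $\one_I$ with the centred normal density of variance $h^2$, and let $f_a(x)=e^{-(x-a)^2/2h^2}$. The Gaussian tail bound gives $|f-\one_I|\le(f_a+f_b)/2$ at every point. Since
\[
|\hat f(k)|\le\frac{e^{-h^2k^2/2}}{\pi|k|},\qquad|\hat f_a(k)|=\frac{h\,e^{-h^2k^2/2}}{\sqrt{2\pi}},
\]
Lemma \ref{lem:smooth} applies to $f$, $f_a$ and $f_b$. Together with (\ref{eq:T}) it gives $\|f_a(\Xi/g)\psi\|\le\|Tf_a\|+C\sqrt h\le C\sqrt h$, and the same for $f_b$. Hence each of the three vectors
\[
(\one_I-f)(\Xi/g)\psi,\qquad f(\Xi/g)\psi-Tf,\qquad T(f-\one_I)
\]
has norm at most $C\sqrt h=Cg^{-1/3}$. Their sum is $\Pi^{gI}\psi-T\one_I$.
\end{proof}

The diffraction fringes at the ends of the window have the width
\[
\delta=\sqrt{\sigma/g}.
\]
They determine the error. The case $\sigma=1$ of the next theorem contains (\ref{eq:rate}).

\begin{thm}\label{thm:rate}
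For every bounded interval $I=(a,b]$,
\[
\|\Pi^{gI}\psi-P^I\psi\|^2\le C\delta .
\]
For $\sigma=g^{-1/3}$ this bound is $Cg^{-2/3}$. If $g\to\infty$, $\sigma g^{1/3}\to\infty$, $a\to a_0$, $b\to b_0$ and $(b-a)/\delta\to\infty$, then
\[
\delta^{-1}\|\Pi^{gI}\psi-P^I\psi\|^2\to\frac{2^{1/4}\,\Gamma(3/4)}{\pi}\,\big(p(a_0)+p(b_0)\big).
\]
\end{thm}

\begin{proof}
We have $g^{-1/3}=(\sigma g^{1/3})^{-1/4}\sqrt\delta$. By Proposition \ref{prop:fresnel}, it is therefore enough to prove both assertions with $T\one_I$ in place of $\Pi^{gI}\psi$.

Put $y=\sigma v$. From $\hat\one_I(k)=(e^{-ika}-e^{-ikb})/(2\pi ik)$ we obtain
\[
T\one_I-P^I\psi=\Big[D\Big(\frac{x-a}\delta,v\Big)-D\Big(\frac{x-b}\delta,v\Big)\Big]\psi ,
\]
where
\[
D(z,v)=\frac1{2\pi}\int\frac{e^{-ik^2v/2}-1}{ik}\,e^{ikz}dk
\]
is a Fourier transform in the $L^2$ sense. The mean of $|e^{-ik^2Y/2}-1|^2$ is $2(1-e^{-k^4/8})$. Plancherel's theorem and an integration by parts give
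\begin{align*}
\iint|D(z,v)|^2\chi(v)^2dz\,dv&=\frac2\pi\int_0^\infty\frac{1-e^{-k^4/8}}{k^2}\,dk\\
&=\frac1\pi\int_0^\infty k^2e^{-k^4/8}dk=\frac{2^{1/4}\,\Gamma(3/4)}\pi .
\end{align*}
The term belonging to $a$ has the squared norm
\[
\delta\iint|D(z,v)|^2\chi(v)^2\,p(a+\delta z)\,dz\,dv ,
\]
and likewise for $b$. Since $p$ is bounded, this proves the first assertion. Since $p$ is also continuous, these two terms give the stated limit. Their inner product has modulus at most
\[
\delta\,\|p\|_\infty\iint|D(z,v)|\,\big|D\big(z-(b-a)/\delta,v\big)\big|\,\chi(v)^2dz\,dv .
\]
This is $o(\delta)$, because translates of an $L^2$ function tend weakly to zero.
\end{proof}

Now we let the window shrink. Put $J=(0,1]$ and
\[
K(s)=2\pi|\hat\one_J(s)|^2=\frac{1-\cos s}{\pi s^2},
\]
which is a probability density. For $0<\kappa\le\infty$ define
\[
V(\kappa)=\int K(s)\,e^{-s^4/8\kappa^4}ds,\qquad
R(\kappa)=\int\big\|\one_J\,S_{y/\kappa^2}\one_J\big\|_2^2\,\chi(y)^2dy ,
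\]
and put $V(0)=R(0)=0$. Clearly $V(\infty)=R(\infty)=1$. For $0<\kappa<\infty$ both numbers lie strictly between $0$ and $1$. For $R$ this holds because $S_\tau\one_J(z)=(2\pi i\tau)^{-1/2}\int_0^1e^{i(z-z')^2/2\tau}dz'$ is a nonzero entire function of $z$ when $\tau\neq0$.

\begin{thm}\label{thm:threshold}
Let $\psi=\phi\otimes|\alpha\rangle$ with $\alpha=g\to\infty$. Let $I=(a,a+\epsilon]$, where $a\to x_0$, $p(x_0)>0$, $\epsilon\to0$, $g\epsilon\ge1$ and
\[
\epsilon\sqrt g\to\kappa\in[0,\infty].
\]
Denote by $\Psi$ and $\Psi^0$ the normalizations of $\Pi^{gI}\psi$ and $P^I\psi$. Then
\[
\langle\Psi^0,\Psi\rangle\to V(\kappa),\qquad\|P^I\Psi\|^2\to R(\kappa).
\]
In particular, $\|\Psi-\Psi^0\|\to0$ if and only if $\kappa=\infty$.
\end{thm}

The number $\|P^I\Psi\|^2$ is the probability that an ideal measurement of $\xi$, made immediately afterwards, confirms the announced window. It refers to the signal alone.

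\begin{proof}
Suppose first that $\kappa>0$. Then $g^{-1/3}=o(\sqrt\epsilon)$, so Proposition \ref{prop:fresnel} allows us to replace $\Pi^{gI}\psi$ by $T\one_I$. Substitute $x=a+\epsilon z$ and remove the factor $e^{igy}$. Under this unitary change, $\epsilon^{-1/2}T\one_I$ becomes
\begin{equation}\label{eq:limit}
(S_{y/g\epsilon^2}\one_J)(z)\,\chi(y)\,\phi(a+\epsilon z)\ \longrightarrow\ (S_{y/\kappa^2}\one_J)(z)\,\chi(y)\,\phi(x_0).
\end{equation}
The convergence holds in $L^2(dz\,dy;\K)$, because $S_\tau$ is strongly continuous and $\phi$ is bounded and continuous. In the same way $\epsilon^{-1/2}P^I\psi$ tends to $\one_J(z)\chi(y)\phi(x_0)$. Both limits have the norm $\sqrt{p(x_0)}$. This gives $R(\kappa)$. It also gives $V(\kappa)$, by averaging $\langle\one_J,S_\tau\one_J\rangle=\int K(s)e^{-i\tau s^2/2}ds$ over $\tau=Y/\kappa^2$.

Now let $\kappa=0$. The set $B=\Z\cap gI$ satisfies $1\le|B|\le2g\epsilon$. Summing Proposition \ref{prop:local} over $l\in B$ shows that the law of $\rho^2$ in the state $\Psi$ tends to that of $x_0^2+Y^2$. Fix $\nu>0$. For large $g$, the inequality $\rho^2>x_0^2+2\nu^2$ implies $\rho^2-x^2\ge\nu^2$ for all $x\in I$. On this set, therefore,
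\[
|B|\mu_I(\rho)\le\frac{2g\epsilon^2}{\pi\nu}\to0 .
\]
Proposition \ref{prop:arc} yields $\limsup\|P^I\Psi\|^2\le\Pr(Y^2\le2\nu^2)$. Letting $\nu\to0$ we get $\|P^I\Psi\|\to0$. Finally $|\langle\Psi^0,\Psi\rangle|\le\|P^I\Psi\|$.
\end{proof}

\section{Proof of the optimal rate for arbitrary oscillators}\label{optimal}

In this section $\eta$ is any unit vector and $\psi=\phi\otimes\eta$. Mixed oscillator states are included by letting $\eta$ carry a purifying system, which changes none of the proofs. Put
\[
d(t)=\|U_t\psi-e^{itgx}\psi\| .
\]

\begin{lem}\label{lem:planch}
For every unit vector $\phi$ and all $g,\epsilon>0$,
\[
\Er(\eta,g,\epsilon)=\int K(s)\,d\Big(\frac s{g\epsilon}\Big)^2ds\le4 .
\]
\end{lem}

\begin{proof}
For a self-adjoint operator $X$, the vector valued function $a\mapsto\one_{(a,a+\epsilon]}(X)\psi$ is square integrable. By the spectral theorem, its Fourier--Plancherel transform is
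\[
\int e^{ika}\,\one_{(a,a+\epsilon]}(X)\psi\,da=\frac{1-e^{-ik\epsilon}}{ik}\,e^{ikX}\psi .
\]
Apply this to $X=\Xi/g$ and $X=\xi$, use Plancherel's theorem in (\ref{eq:E}), and put $s=k\epsilon$.
\end{proof}

For the laser beam this gives the threshold with no regularity assumption on the signal.

\begin{prop}\label{prop:laser}
Let $\phi$ be any unit vector and $\alpha=g\to\infty$. If $g\epsilon\ge1$ and $\epsilon\sqrt g\to\kappa\in[0,\infty]$, then
\[
\Er(|\alpha\rangle,g,\epsilon)\to2-2V(\kappa).
\]
\end{prop}

\begin{proof}
Fix $s\ne0$, and put $t=s/(g\epsilon)$ and $\Phi=\phi\otimes\chi$. By (\ref{eq:shift}),
\[
d(t)^2=2-2\,\mathrm{Re}\,\langle\Phi,e^{i(\zeta_1x+\zeta_2y)}U_t\Phi\rangle,\qquad\zeta=g(\sin t-t,\ \cos t-1).
\]
If $\kappa>0$, then $t\to0$ and $\zeta\to(0,-s^2/2\kappa^2)$. So the inner product tends to $e^{-s^4/8\kappa^4}$.

If $\kappa=0$, then $|t|\le|s|$ and $gt^2\to\infty$, so that $|\zeta|=g|e^{it}-1-it|\to\infty$. The functions $\langle\Phi,U_t\Phi\rangle_\K$, $t\in\R$, form a compact subset of $L^1(\R^2)$. Hence the inner product tends to $0$ by the Riemann--Lebesgue lemma.

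In both cases Lemma \ref{lem:planch} and dominated convergence finish the proof.
\end{proof}

The next lemma is the obstruction which no oscillator can remove. It says that three rotations cannot all act on $\psi$ like the corresponding phase factors. Let
\[
M(\omega)=\|(e^{i\omega x}-1)\phi\|^2=2\int(1-\cos\omega x)\,p(x)\,dx .
\]
This function is even, continuous and positive for $\omega\ne0$, and it tends to $2$ at infinity. Therefore $M(\omega)\ge c$ for $|\omega|\ge1/2$.

\begin{lem}\label{lem:three}
For every $\eta$, every $g>0$ and every real $t$,
\[
M\big(2gt(1-\cos t)\big)^{1/2}\le3d(t)+d(-t)+d(2t).
\]
\end{lem}

\begin{proof}
Put $k=gt$ and $x_t=x\cos t-y\sin t$, so that $U_{\pm t}e^{ikx}=e^{ikx_{\pm t}}U_{\pm t}$.

The vector $U_{2t}\psi=U_tU_t\psi$ is within distance $d(t)$ of $U_te^{ikx}\psi=e^{ikx_t}U_t\psi$. The latter is within $d(t)$ of $e^{ik(x_t+x)}\psi$. But $U_{2t}\psi$ is also within $d(2t)$ of $e^{2ikx}\psi$. Hence
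\[
\|(e^{ik(x_t-x)}-1)\psi\|\le2d(t)+d(2t).
\]
Similarly, $\psi=U_{-t}U_t\psi$ is within $d(t)$ of $e^{ikx_{-t}}U_{-t}\psi$, which is within $d(-t)$ of $e^{ik(x_{-t}-x)}\psi$. Hence
\[
\|(e^{ik(x_{-t}-x)}-1)\psi\|\le d(t)+d(-t).
\]
For numbers of modulus one we have $|uv-1|\le|u-1|+|v-1|$. The lemma follows, because the oscillator variable cancels in
\[
(x_t-x)+(x_{-t}-x)=-2(1-\cos t)\,x .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lower}
If $0<\epsilon\le1$ and $g\epsilon\ge1$, then for every $\eta$,
\[
\Er(\eta,g,\epsilon)\ge c\,\min\{1,\epsilon^{-1}g^{-2/3}\}.
\]
\end{prop}

\begin{proof}
Put $w=g\epsilon$ and $\omega(t)=2gt(1-\cos t)$. By Lemma \ref{lem:three} and the Cauchy--Schwarz inequality,
\[
M(\omega(t))\le11\big(d(t)^2+d(-t)^2+d(2t)^2\big).
\]
Set $t=s/w$ and integrate against $K(2s)=\sin^2s/(2\pi s^2)$, which is at most $K(s)$. Lemma \ref{lem:planch} gives
\[
\int K(2s)\,M(\omega(s/w))\,ds\le11\big(1+1+\tfrac12\big)\Er .
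\]
Let $\lambda=\max\{1,\epsilon g^{2/3}\}$. Since $w\ge1$ and $g\ge1$, we have $\lambda\le w$. So $s\in[\lambda,2\lambda]$ implies $g^{-1/3}\le t\le2$. On this range $1-\cos t\ge t^2/4$, whence $\omega(t)\ge1/2$ and $M(\omega(t))\ge c$. It remains to note that, for $\lambda\ge1$,
\[
\int_\lambda^{2\lambda}K(2s)\,ds\ge\frac1{8\pi\lambda^2}\cdot\frac{\lambda-|\sin\lambda|}2\ge\frac{1-\sin1}{16\pi\lambda}.\qedhere
\]
\end{proof}

From now on suppose that $\bar n\ge2$ and $\|c_2\eta\|^2\le\bar n$. Then
\begin{equation}\label{eq:Xi}
\|\Xi\psi\|\le\|c_1\phi\|\,\|c_2^*\eta\|+\|c_1^*\phi\|\,\|c_2\eta\|\le C\sqrt{\bar n}.
\end{equation}
We can now prove the main theorem. The condition $g\epsilon\ge1$ in it says only that a window is at least one count wide.

\begin{thm}\label{thm:main}
For $\bar n\ge2$ and $0<\epsilon\le1$, let $\Er_*(\bar n,\epsilon)$ be the infimum of $\Er(\eta,g,\epsilon)$ over all oscillator states with mean photon number at most $\bar n$ and all gains $g\ge1/\epsilon$. Then
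\[
c\,\min\Big\{1,\frac1{\epsilon\,\bar n^{1/3}}\Big\}\le\Er_*(\bar n,\epsilon)\le C\,\min\Big\{1,\frac1{\epsilon\,\bar n^{1/3}}\Big\}.
\]
When $\bar n\epsilon^2\ge2$, the upper bound is achieved by $\eta_{g,\sigma}$ with $g=\sqrt{\bar n/2}$ and $\sigma=g^{-1/3}$. This choice depends neither on $\phi$ nor on $\epsilon$.
\end{thm}

\begin{proof}
\emph{Upper bound.} If $\bar n\epsilon^2<2$, then $\epsilon\bar n^{1/3}<\sqrt2$ and the bound $\Er\le4$ suffices. Otherwise take $g$ and $\sigma$ as stated. Then $g\epsilon\ge1$, and by (\ref{eq:photon}) the mean photon number is at most $g^2+g^{2/3}/4\le\bar n$. With $k=gt$ and $\tau=g^{1/3}|t|$, Lemma \ref{lem:group} gives
\[
d(t)\le\|Q_k\|+\|(e^{-ik^2y/2g}-1)\psi\|\le C(\tau+\tau^3)+\tau^2/2 .
\]
Since also $d(t)\le2$, we have $d(t)\le C\min\{1,\tau\}$. Lemma \ref{lem:planch} now yields
\[
\Er\le C\int\frac1{s^2}\min\Big\{1,\frac{s^2}{\epsilon^2g^{4/3}}\Big\}ds=\frac{4C}{\epsilon g^{2/3}} .
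\]
Together with $\Er\le4$, this is the upper bound.

\emph{Lower bound.} We first exclude gains which are too large for the given energy. Choose $\beta\in(0,1]$ with $\int_{|x|>2\beta}p\,dx\ge1/2$. Let $A$ be the set of those $a$ for which $(a,a+\epsilon]$ does not meet $[-\beta,\beta]$. For $|x|>2\beta$, the set of $a\in A$ with $x\in(a,a+\epsilon]$ has measure at least $\min\{\epsilon,\beta\}\ge\beta\epsilon$. Thus
\[
\frac1\epsilon\int_A\|P^{(a,a+\epsilon]}\psi\|^2da\ge\frac\beta2 .
\]
On the other hand, Chebyshev's inequality and (\ref{eq:Xi}) give
\[
\frac1\epsilon\int_A\|\Pi^{g(a,a+\epsilon]}\psi\|^2da\le\|\Pi^{\{|l|>g\beta\}}\psi\|^2\le\frac{C\bar n}{g^2\beta^2}.
\]
By the triangle inequality there is a constant $C_1$, depending only on $\phi$, such that $\Er\ge\beta/8$ whenever $g\ge C_1\sqrt{\bar n}$. For $g\le C_1\sqrt{\bar n}$, the lower bound follows from Proposition \ref{prop:lower}.
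\end{proof}

The error $\Er$ presupposes a linear calibration, and it asks that the oscillator be left unchanged. Our last theorem shows that the exponent $3$ depends on neither requirement, nor on averaging over the grid.

\begin{thm}\label{thm:converse}
Let $\eta$ have mean photon number at most $\bar n$, where $\bar n\ge2$. Let $\{I_j\}$ be a partition of $\R$ into intervals of length $\epsilon$. Let $\{B_j\}$ be any partition of $\Z$, with empty parts allowed, and let $\eta_j$ be any unit vectors of the oscillator. Then
\[
\sum_j\big|\big\langle P^{I_j}\phi\otimes\eta_j,\ \Pi^{B_j}\psi\big\rangle\big|\le C\,(\bar n\epsilon^3)^{1/8}.
\]
\end{thm}

The supremum of the left side over the $\eta_j$ is the root fidelity between the ideal and the actual joint state of outcome, signal and unmeasured systems, with the oscillator discarded.

\begin{proof}
The left side is at most
\[
\sum_j\|P^{I_j}\phi\|\,\|P^{I_j}\Pi^{B_j}\psi\|\le1 .
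\]
So we may assume $\nu:=(\bar n\epsilon^3)^{1/8}\le1$. Put $L=\sqrt{\bar n}/\nu$ and
\[
\psi_1=\one_{\{\rho\ge\nu^2\}}\,\Pi^{[-L,L]}\psi .
\]
Since $\rho\ge|x|$, the estimate (\ref{eq:Xi}) gives
\[
\|\psi-\psi_1\|\le(2\|p\|_\infty)^{1/2}\nu+\|\Xi\psi\|/L\le C\nu .
\]
By the Cauchy--Schwarz inequality, $\psi-\psi_1$ contributes at most $C\nu$ to the sum.

Let $m_j=|B_j\cap[-L,L]|$, so that $\sum_jm_j\le3L$. The vector $\Pi^{B_j}\psi_1$ is supported in $\{\rho\ge\nu^2\}$, and Proposition \ref{prop:arc} shows that
\[
\|P^{I_j}\Pi^{B_j}\psi_1\|^2\le m_j\,\frac{\sqrt\epsilon}\nu\,\|\Pi^{B_j}\psi_1\|^2 .
\]
Also $\|P^{I_j}\phi\|^2\le\|p\|_\infty\epsilon$. Hence the contribution of $\psi_1$ is at most
\[
C\Big(\frac{\epsilon^{3/2}}\nu\Big)^{1/2}\sum_j\sqrt{m_j}\,\|\Pi^{B_j}\psi_1\|
\le C\Big(\frac{\epsilon^{3/2}L}\nu\Big)^{1/2}=C\,\frac{(\bar n\epsilon^3)^{1/4}}\nu=C\nu .\qedhere
\]
\end{proof}

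\section{Conclusion}\label{conclusion}

Case A): the oscillator is a laser beam with $\bar n=|\alpha|^2$ photons. The mean square error at resolution $\epsilon$ tends to zero if and only if $\bar n\epsilon^4\to\infty$ (Proposition \ref{prop:laser}). A window must therefore contain many more than $\sqrt{|\alpha|}$ counts. At the threshold the state is given by (\ref{eq:limit}). It is a diffraction pattern whose propagation distance is proportional to the phase quadrature of the oscillator, so that signal and oscillator are entangled.

Case B): the oscillator is arbitrary. The least error tends to zero if and only if $\bar n\epsilon^3\to\infty$ (Theorem \ref{thm:main}). For a fixed window, phase squeezing lowers the squared error from the order $\bar n^{-1/4}$ to $O(\bar n^{-1/3})$. On average over the windows no oscillator does better. We have not determined the best constant in (\ref{eq:main}).

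These thresholds concern the measured mode under the projective rule of Definition \ref{def:window}, which is the idealization adopted in \cite{BN24}. Teleportation uses only the outcome and the unmeasured systems. By Theorem \ref{thm:single}(i), a single count $l\approx gx_0$ with $p(x_0)>0$ leaves those systems asymptotically in the normalized state $\phi(x_0)$, just as an ideal measurement would. So the failure of single-count collapse in the measured mode does not affect the conditional state on which teleportation relies.

\begin{thebibliography}{99}

\bibitem{Fu98} A. Furusawa, J.L. S{\o}rensen, S.L. Braunstein, C.A. Fuchs, H.J. Kimble and E.S. Polzik, Unconditional quantum teleportation, \emph{Science} 282 (1998), 706--709.

\bibitem{BN24} E. Br\"uning and S. Nagamachi, On balanced homodyne measurement -- simple proof of wave function collapse, arXiv:2404.12706 (2024).

\bibitem{Br90} S.L. Braunstein, Homodyne statistics, \emph{Phys. Rev. A} 42 (1990), 474--481.

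\bibitem{TS04} T. Tyc and B.C. Sanders, Operational formulation of homodyne detection, \emph{J. Phys. A} 37 (2004), 7341--7357.

\bibitem{KL08} J. Kiukas and P. Lahti, On the moment limit of quantum observables, with an application to the balanced homodyne detection, \emph{J. Mod. Opt.} 55 (2008), 1175.

\bibitem{KS96} M.S. Kim and B.C. Sanders, Squeezing and antisqueezing in homodyne measurements, \emph{Phys. Rev. A} 53 (1996), 3694.

\bibitem{CL22} J. Combes and A.P. Lund, Homodyne measurement with a Schr\"odinger cat state as a local oscillator, \emph{Phys. Rev. A} 106 (2022), 063706.

\bibitem{Kn26} E. Knill, E. Shojaee, J.R. van Meter, A. Kyle and S. Glancy, Quantified convergence of general homodyne measurements with applications to continuous variable quantum computing, arXiv:2602.22511 (2026).

\bibitem{KT23} Y. Kuramochi and H. Tajima, Wigner-Araki-Yanase theorem for continuous and unbounded conserved observables, \emph{Phys. Rev. Lett.} 131 (2023), 210201.

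\bibitem{HT26} A. Hokkyo and H. Tajima, Quantitative Wigner-Araki-Yanase theorems for unitary and antiunitary symmetries, arXiv:2607.09075 (2026).

\bibitem{YMK86} B. Yurke, S.L. McCall and J.R. Klauder, SU(2) and SU(1,1) interferometers, \emph{Phys. Rev. A} 33 (1986), 4033.

\bibitem{DS89} D.L. Donoho and P.B. Stark, Uncertainty principles and signal recovery, \emph{SIAM J. Appl. Math.} 49 (1989), 906--931.

\bibitem{Ag86} G.S. Agarwal, Generation of pair coherent states and squeezing via the competition of four-wave mixing and amplified spontaneous emission, \emph{Phys. Rev. Lett.} 57 (1986), 827.

\end{thebibliography}

\end{document}
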